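\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\title{Characterization of two-valued $\lip$ functions\\ and of $\Lip$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczolich, Hanson, Maga and V\'ertesy proved that $\one_E=\lip f$ for some continuous $f\colon\R\to\R$ exactly when $E$ is a countable union of closed, strongly one-sided dense sets. We show that the same condition decides whether $\lip f$ can equal $b$ on $E$ and $a$ off $E$ whenever $0\le a/b\le 1/3$, and that this is false for every ratio in $(1/3,1)$.

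We also characterize the $\Lip 1$ sets, which was left open by those authors, and the pairs of sets $E,H$ for which one function satisfies both $\lip f=\one_E$ and $\Lip f=\one_H$. In particular, every strongly one-sided dense $G_\delta$ set is $\Lip 1$.
\end{abstract}

\section{Introduction}

For a continuous function $f\colon\R\to\R$, a point $x$ and a radius $r>0$, put
$$M_f(x,r)=\frac1r\sup_{|y-x|\le r}|f(y)-f(x)|.$$
The big Lip and little lip functions of $f$ are
$$\Lip f(x)=\limsup_{r\to0^+}M_f(x,r),\qquad \lip f(x)=\liminf_{r\to0^+}M_f(x,r).$$
We write $|E|$ for Lebesgue measure. All intervals are nondegenerate.

The relation of $\lip f$ to differentiability is studied in \cite{BC}, and the set where it is infinite in \cite{BHRZ} and \cite{RZ}. Buczolich, Hanson, Maga and V\'ertesy \cite{big} asked which functions occur as $\lip f$ or $\Lip f$, and began with characteristic functions. They call $E$ a $\lip 1$ set if $\one_E=\lip f$ for a continuous $f$, and define $\Lip 1$ sets in the same way. Their results use two notions of density.

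\begin{definition}
A measurable set $E$ is \emph{weakly dense} at $x$ if there are intervals $I_n\ni x$ with $|I_n|\to0$ and $|E\cap I_n|/|I_n|\to1$. It is \emph{strongly one-sided dense} (SOSD) at $x$ if
$$\min\bigl\{|[x-r,x]\setminus E|,\ |[x,x+r]\setminus E|\bigr\}=o(r)\qquad(r\to0^+).$$
A set is weakly dense, or SOSD, if it is so at each of its points. We call a countable union of closed SOSD sets \emph{$\sigma$-SOSD}.
\end{definition}

The main theorem of \cite{char} says that the $\lip 1$ sets are the $\sigma$-SOSD sets. We extend it in two directions.

In Section \ref{sec:lip} we replace the values $0$ and $1$ by numbers $0\le a<b$. Theorem \ref{thm:two} shows that if $3a\le b$, then $a+(b-a)\one_E$ is a little lip function if and only if $E$ is $\sigma$-SOSD. The new difficulty for $a>0$ is that $M_f(x,r)$ must be bounded from below at every point and every small scale, although $f$ may be forced to be nowhere monotone. For maps into $\R^m$ with $m\ge2$, and for real functions with $\lip f=\Lip f$, we obtain characterizations valid for all $a<b$.

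In Section \ref{sec:Lip} we prescribe $\Lip f$ as well. This requires a characterization of $\Lip 1$ sets, a problem stated as open in \cite{char}, \cite{big} and \cite{dens}. It is known from \cite{big} that $G_\delta$ sets of uniform density type (UDT) are $\Lip 1$, that $\Lip 1$ sets are weakly dense and $G_\delta$, and that the latter implication cannot be reversed. Neither can the former, by \cite{null}. The problem is also reformulated in \cite{big} in terms of ternary decompositions, whose parts are essentially the level sets of $f'$. Our condition involves no signs and no cancellation. It asks that weak density be witnessed by intervals which, near a point outside the set, are short compared with their distance from that point.

\begin{definition}\label{def:thin}
A family $\cI$ of bounded intervals is \emph{thin} at $z$ if
$$\sup\bigl\{|I|:I\in\cI,\ I\subset[z-r,z+r]\bigr\}=o(r)\qquad(r\to0^+),$$
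where $\sup\emptyset=0$. A measurable set $H$ is \emph{thinly dense} if there is a family $\cI$ such that
\begin{enumerate}[(a)]
\item for all $x\in H$ and $\eps>0$, some $I\in\cI$ satisfies $x\in I$, $|I|<\eps$ and $|I\setminus H|<\eps|I|$;
\item $\cI$ is thin at every point of $\R\setminus H$.
\end{enumerate}
\end{definition}

By Theorem \ref{thm:Lip}, the $\Lip 1$ sets are exactly the thinly dense sets. Theorem \ref{thm:pair} then determines when $\lip f=\one_E$ and $\Lip f=\one_H$ can hold together. For characteristic functions on the line this settles Problem 2 of Maslyuchenko and W\'ojcicki \cite{MW}, since the third function in that problem, the local Lipschitz derivative, is then necessarily $\one_{\overline H}$. (That derivative on its own is treated in \cite{W}.) A few lines suffice to deduce that all SOSD $G_\delta$ sets are $\Lip 1$. This improves the main theorem of \cite{big}, because UDT is strictly stronger than SOSD even for closed sets \cite{dens}.

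The restriction $3a\le b$ is not an artefact of the proof. In Section \ref{sec:sharp} we give one $\sigma$-SOSD set which fails for every ratio $a/b\in(1/3,1)$. In that range the condition remains necessary, and it is sufficient for $G_\delta$ sets, but we do not obtain a characterization for general sets. The constant $1/3$ also occurs in Maleva's work \cite{Mal} on point preimages of ball noncollapsing functions, where a lower bound on the oscillation is imposed uniformly at all scales.

We borrow two ideas from \cite{char}. One is to bound each correction by the squared distance from the set already treated. The other is to produce closed SOSD sets by deleting intervals where $f$ is flat, with distinct endpoints at which $f$ is differentiable. The use of nested open sets covered by steep intervals in Section \ref{sec:Lip} goes back to \cite{big} and \cite{null}.

\section{Characterizing two-valued little lip functions}\label{sec:lip}

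\begin{notation}
Let $B(x,r)=[x-r,x+r]$ and $\osc(f,L)=\sup_Lf-\inf_Lf$. The distance of $x$ from a set $S$ is $d(x,S)$, with $d(x,\emptyset)=\infty$. For an open set $U$ put
$$\delta_U(x)=\min\{1,d(x,\R\setminus U)\}.$$
\end{notation}

\begin{theorem}\label{thm:two}
Let $0\le a<b<\infty$, $E\subset\R$ and $g=a+(b-a)\one_E$.
\begin{enumerate}[(i)]
\item If $3a\le b$, then $g=\lip f$ for some continuous $f\colon\R\to\R$ if and only if $E$ is $\sigma$-SOSD.
\item The ``only if'' part holds without the assumption $3a\le b$.
\item If $E$ is $\sigma$-SOSD and $G_\delta$, then, again without that assumption, there is a continuous $f$ with $\lip f=\Lip f=g$.
\end{enumerate}
\end{theorem}

Apart from classical theorems, the only earlier result we need is the following, from \cite[Section 2]{big}.

\begin{lemma}\label{lem:growth}
If $f\colon\R\to\R$ is continuous and $\lip f\le1$ everywhere, then $f$ is $1$-Lipschitz.
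\end{lemma}

For such $f$ we have $\lip f=\Lip f=|f'|$ almost everywhere. Comparing $f(x+t)-f(x)$ with $f(y+t)-f(y)$ also gives
\begin{equation}\label{eq:cont}
|M_f(x,r)-M_f(y,r)|\le 2|x-y|/r.
\end{equation}

The next lemma is one step of our construction. It raises the slope of a linear function on a closed set, and compensates by inserting zigzags.

\begin{lemma}\label{lem:zigzag}
Let $0\le a<1$ and $\eps>0$. Let $F$ be a closed SOSD set, $U$ an open interval, possibly unbounded, and $\rho\colon U\to(0,\infty)$ continuous. There is a $1$-Lipschitz function $h\colon U\to\R$ such that
\begin{enumerate}[(i)]
\item $|h(x)-ax|\le\rho(x)$ for $x\in U$;
\item $h$ is affine with slope $a$ or $-a$ on each component of $U\setminus F$;
\item $\lim_{r\to0^+}M_h(x,r)=1$ for $x\in F\cap U$;
\item if $a\le1/3$, then $M_h(x,r)\ge a-\eps$ whenever $B(x,r)\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
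Put $w=a+(1-a)\one_F$ and fix $0<\eta<\min\{\eps/5,1/20\}$. Divide $U$ into non-overlapping compact intervals $P$, forming a locally finite family in $U$, with $2|P|\le\min_P\rho$. On each $P$ we define a Lipschitz function $h$ with $|h'|=w$ a.e.\ and $h(x)=ax$ at both endpoints. This gives (i). If $|F\cap P|=0$, take $h(x)=ax$ on $P$.

Otherwise, the Lebesgue density theorem and the Vitali covering theorem provide finitely many disjoint compact intervals $I$ in the interior of $P$, called \emph{active}, such that
$$|I\setminus F|\le\eta|I|\quad\text{for each }I,\qquad \lambda:=\frac{|F\cap P|}{\sum_I|I|}\in[1-\eta,1+\eta].$$
Let $I=[y_0,y_3]$ be one of them, and put
$$\ell=|I|,\qquad \mu_I=\frac{1-a}2\lambda\ell,\qquad W(x)=\int_{y_0}^xw.$$
Then $W(y_3)\ge(1-\eta)\ell$. Hence every $s\in\bigl[\frac{1+a}4\ell,\ (\frac{1+a}4+3\eta)\ell\bigr]$ satisfies
\begin{equation}\label{eq:last}
W(y_3)-s-\mu_I\ge\Bigl(\frac{1+a}4-5\eta\Bigr)\ell>0.
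\end{equation}
As $W$ is $1$-Lipschitz, the set $[0,W(y_3)]\setminus W(F\cap I)$ has measure at most $\eta\ell$. The range of $s$ has length $3\eta\ell$, so we can choose $s$ with both $s$ and $s+\mu_I$ in $W(F\cap I)$. Take $y_1<y_2$ in $F\cap I$ with $W(y_1)=s$ and $W(y_2)=s+\mu_I$, and call them \emph{turning points}.

Let $h'=-w$ a.e.\ on the intervals $(y_1,y_2)$, and $h'=w$ a.e.\ on the rest of $P$. The increment of $h$ over $P$ is
$$a|P|+(1-a)|F\cap P|-2\sum_I\mu_I=a|P|,$$
as required. Since the turning points lie in $F$, (ii) holds. They do not accumulate in $U$, so $h$ is monotone on each half of $B(x,r)$ when $r$ is small. As $F$ is SOSD, (iii) follows.

For (iv), let $a\le1/3$ and $a'=a-5\eta$. We may assume $a'>0$. Now $\frac{1+a}4\ge a$. The three increments below equal $s$, the left side of \eqref{eq:last}, and $W(y_3)-2\mu_I\ge(a-2\eta)\ell$, so on each active interval
\begin{equation}\label{eq:rises}
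h(y_1)-h(y_0)\ge a'\ell,\qquad h(y_3)-h(y_2)\ge a'\ell,\qquad h(y_3)-h(y_0)\ge a'\ell.
\end{equation}
Let $L=B(x,r)=[u,v]\subset U$. If $(u,x)$ or $(x,v)$ contains no turning point, then $M_h(x,r)\ge a$. So assume that $L$ contains two turning points. It suffices to prove $\osc(h,L)\ge a'|L|$.

Suppose that $L$ lies in an active interval. Then $|L|\ge y_2-y_1\ge\mu_I\ge\ell/4$, and $L$ consists of three intervals of monotonicity of $h$. Thus
$$\osc(h,L)\ge\tfrac13|F\cap L|\ge\tfrac13(|L|-\eta\ell)\ge\tfrac13(1-4\eta)|L|\ge a'|L|.$$

If not, some $y\in L$ is interior to no active interval. Between any two points of this kind the average slope of $h$ is at least $a'$, by the last inequality of \eqref{eq:rises}. We claim that
\begin{equation}\label{eq:right}
\max_{[y,v]}h\ge h(y)+a'(v-y).
\end{equation}
Only the case when $v$ is interior to an active interval $[y_0,y_3]$ needs an argument. Then $y\le y_0$ and $h(y_0)\ge h(y)+a'(y_0-y)$. If $v\le y_1$, we have $h(v)-h(y_0)\ge a(v-y_0)$. If $v>y_1$, we use $h(y_1)-h(y_0)\ge a'\ell\ge a'(v-y_0)$. This proves \eqref{eq:right}. Symmetrically, the middle inequality of \eqref{eq:rises} gives $\min_{[u,y]}h\le h(y)-a'(y-u)$. Hence $\osc(h,L)\ge a'|L|$.
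\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By scaling we may take $b=1$.

\emph{Sufficiency.} Let $E=\bigcup_{n\ge1}F_n$ with each $F_n$ closed and SOSD. For (iii) write $E=\bigcap_nG_n$ with $G_n$ open. For (i) put $G_n=\R$. Set
$$U_0=\R,\qquad U_n=(U_{n-1}\cap G_n)\setminus F_n,\qquad\delta_n=\delta_{U_n}.$$
Starting with $f_0(x)=ax$, we define $1$-Lipschitz functions $f_n$ which are affine with slope $\pm a$ on each component of $U_n$. Off $U_{n-1}$ let $f_n=f_{n-1}$. On a component $U$ of $U_{n-1}$ we have $f_{n-1}(x)=c+\sigma ax$ with $\sigma=\pm1$. There we put $f_n=c+\sigma h$, where $h$ is given by Lemma \ref{lem:zigzag} for $F=F_n$, $\eps=2^{-n}$ and $\rho=2^{-n}\delta_{n-1}^2$. Then
\begin{equation}\label{eq:step}
|f_n-f_{n-1}|\le2^{-n}\delta_{n-1}^2.
\end{equation}
So $f_n$ is continuous. It is $1$-Lipschitz on $\R\setminus U_{n-1}$ and on the closure of each component of $U_{n-1}$, hence on $\R$. The sequence converges uniformly to a $1$-Lipschitz function $f$, and
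\begin{equation}\label{eq:tail}
|f-f_n|\le2^{-n}\delta_n^2.
\end{equation}

Suppose that $x\in U_{n-1}\setminus U_n$ for some $n$. By \eqref{eq:tail}, $|M_f(x,r)-M_{f_n}(x,r)|\le r$. If $x\in E$, then $x\in F_n$, and $M_f(x,r)\to1$ by Lemma \ref{lem:zigzag}(iii). If $x\notin E$, then $M_f(x,r)\to a$ by Lemma \ref{lem:zigzag}(ii). In case (iii) we have $\bigcap_nU_n=\emptyset$, so that case is proved.

It remains to treat $x\in\bigcap_nU_n$ when $a\le1/3$. Such a point is not in $E$. For all $r>0$ and $k\ge1$,
\begin{equation}\label{eq:lower}
M_{f_k}(x,r)\ge\min\{a,M_{f_{k-1}}(x,r)\}-4\cdot2^{-k}.
\end{equation}
Indeed, if $B(x,r)\subset U_{k-1}$, this follows from Lemma \ref{lem:zigzag}(iv). Otherwise $\delta_{k-1}^2\le\delta_{k-1}\le2r$ on $B(x,r)$, and it follows from \eqref{eq:step}. For $r<\delta_n(x)$ we have $M_{f_n}(x,r)=a$, so \eqref{eq:lower} yields $M_f(x,r)\ge a-4\cdot2^{-n}$. Hence $\lip f(x)\ge a$.

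For the opposite inequality take $r_n=\delta_n(x)/n$, $n\ge2$. Then $r_n\to0$ and $\delta_n\le2nr_n$ on $B(x,r_n)$. By \eqref{eq:tail}, $M_f(x,r_n)\le a+4n2^{-n}$. Thus $\lip f(x)=a$.

\emph{Necessity.} This follows, for all $a<1$, from Lemma \ref{lem:growth} and the next lemma.
\end{proof}

For maps into $\R^m$ we define $M_f$ and $\lip f$ using the Euclidean norm. Inequality \eqref{eq:cont} remains valid for $1$-Lipschitz maps.

\begin{lemma}\label{lem:nec}
Let $f\colon\R\to\R^m$ be $1$-Lipschitz, with $\lip f=1$ on $E$ and $\lip f\le a<1$ off $E$. Then $E$ is $\sigma$-SOSD.
\end{lemma}

\begin{proof}
Put $\gamma=(1-a)/6$. For each $k\ge1$ choose a locally finite cover of $\R$ by open intervals of length at most $\gamma2^{-k}$, said to be of \emph{generation} $k$. By moving the countably many endpoints slightly, we arrange that $f$ is differentiable at all of them and that no two intervals, of any generations, share an endpoint.

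Call an interval $I$ of generation $k$ \emph{flat} if $M_f(z,t_I)<a+\gamma$ for some $z\in I$ and some $t_I\in[2^{-k},2^{1-k}]$. In that case \eqref{eq:cont} gives
\begin{equation}\label{eq:flat}
M_f(y,t_I)<a+5\gamma=1-\gamma\qquad\text{whenever }d(y,I)\le\gamma2^{-k}.
\end{equation}
Let $F_N$ be the complement of the union of all flat intervals of generation at least $N$. It is closed. A point outside $E$ lies in flat intervals of arbitrarily high generation, so $F_N\subset E$. If $x\in E$, then $M_f(x,r)\to1$, and by \eqref{eq:flat} there is a $k_x$ such that
\begin{equation}\label{eq:far}
d(x,I)>\gamma2^{-k}\qquad\text{for each flat $I$ of generation }k\ge k_x.
\end{equation}
In particular $x\in F_{k_x}$. Thus $E=\bigcup_NF_N$.

Fix $x\in F_N$. We show that $F_N$ is SOSD at $x$. Call a flat interval \emph{large} if its generation lies in $[N,k_x)$. The large intervals form a locally finite family, none contains $x$, and at most one has $x$ as an endpoint. Put $R=(1+2/\gamma)r$. For every small $r$ there is a sign $\sigma=\sigma(r)$ such that the segment from $x$ to $x+\sigma r$ meets no large interval and
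\begin{equation}\label{eq:steep}
|f(x+\sigma R)-f(x)|\ge R-o(r).
\end{equation}
Indeed, since $f$ is $1$-Lipschitz and $M_f(x,R)\to1$, at least one sign satisfies \eqref{eq:steep}. This suffices unless $x$ is an endpoint of a large interval. In that case $f'(x)$ exists and has norm $1$, so both signs satisfy \eqref{eq:steep}, and we take the one pointing away from that interval.

Assume by symmetry that $\sigma=1$. Let $e$ be the unit vector in the direction of $f(x+R)-f(x)$, and put $\psi=(1-\langle f',e\rangle)\one_{[x,x+R]}$. Then $\psi\ge0$ and $\int\psi=o(r)$. Any $y\in[x,x+r]\setminus F_N$ lies in a flat interval $I$ of some generation $k\ge k_x$. By \eqref{eq:far}, $t_I\le2^{1-k}<2r/\gamma$, so $[y,y+t_I]\subset[x,x+R]$. By \eqref{eq:flat},
$$\int_y^{y+t_I}\psi\ge t_I-|f(y+t_I)-f(y)|>\gamma t_I.$$
The weak type inequality for the one-sided maximal function now gives
$$|[x,x+r]\setminus F_N|\le\frac1\gamma\int\psi=o(r),$$
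as required.
\end{proof}

In the following two settings the ratio $a/b$ plays no role.

\begin{corollary}
Let $m\ge2$ and $0\le a<b<\infty$. There is a continuous $f\colon\R\to\R^m$ with $\lip f=a+(b-a)\one_E$ if and only if $E$ is $\sigma$-SOSD.
\end{corollary}

\begin{proof}
Take $b=1$. Given $f$, apply Lemma \ref{lem:growth} to $\langle f,e\rangle$ for all unit vectors $e$, and then Lemma \ref{lem:nec}. Conversely, take a real function $h$ with $\lip h=\one_E$ and put $f(x)=(ax,\sqrt{1-a^2}\,h(x),0,\dots,0)$. Since $h$ is $1$-Lipschitz,
$$\max\{a,M_h\}\le M_f\le\sqrt{a^2+(1-a^2)M_h^2},$$
which gives the required values of $\lip f$.
\end{proof}

An SOSD $F_\sigma$ set need not be $\sigma$-SOSD \cite[Section 3]{char}. The next proof shows that no such example is $G_\delta$.

\begin{corollary}
Let $0\le a<b<\infty$. There is a continuous $f\colon\R\to\R$ with $\lip f=\Lip f=a+(b-a)\one_E$ if and only if $E$ is SOSD, $F_\sigma$ and $G_\delta$.
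\end{corollary}

\begin{proof}
Given $f$, Theorem \ref{thm:two}(ii) shows that $E$ is SOSD and $F_\sigma$. It is also the intersection over $n$ of the open sets
$$\{x:M_f(x,r)>(a+b)/2\text{ for some }r<1/n\}.$$

For the converse it suffices, by Theorem \ref{thm:two}(iii), to prove that $E$ is $\sigma$-SOSD. We first make an observation. If $V$ is open and a closed set $F$ is SOSD at each point of $F\cap V$, then $F\cap V$ is a countable union of compact SOSD sets. To see this, fix a countable dense set of points each of which is outside $F$ or a density point of $F$, and use the sets $F\cap[p,q]$, where $p,q$ are such points and $[p,q]\subset V$.

Let $O$ be the union of the open intervals $J$ for which $E\cap J$ is $\sigma$-SOSD. Then $E\cap O$ is $\sigma$-SOSD. Suppose that $P=\R\setminus O$ is nonempty. Both $E$ and its complement are $F_\sigma$, so Baire's theorem gives a bounded open interval $J$ meeting $P$ such that $Q=P\cap\overline J$ is contained in $E$ or disjoint from it. We reach a contradiction by showing that $E\cap J$ is $\sigma$-SOSD. By the observation, $E\cap O\cap J$ is $\sigma$-SOSD, which settles the case $Q\cap E=\emptyset$.

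If $Q\subset E$, we argue as in the Lusin--Menchoff theorem. For $k\ge1$ the set
$$A_k=\{x\in J:2^{-k-1}<d(x,Q)<2^{1-k}\}$$
is an open subset of $O$. So there is a compact SOSD set $K_k\subset E\cap A_k$ with $|(E\cap A_k)\setminus K_k|\le4^{-k}$. The set $F=Q\cup\bigcup_kK_k\subset E$ is closed. For $x\in Q\cap J$ we have $|(E\setminus F)\cap B(x,r)|=O(r^2)$. Hence $F$ is SOSD at every point of $F\cap J$, and $E\cap J=(F\cap J)\cup(E\cap O\cap J)$ is $\sigma$-SOSD.
\end{proof}

\section{Characterizing big Lip sets}\label{sec:Lip}

\begin{theorem}\label{thm:Lip}
A set $H\subset\R$ is $\Lip 1$ if and only if it is thinly dense.
\end{theorem}

\begin{theorem}\label{thm:pair}
Let $E,H\subset\R$. There is a continuous $f\colon\R\to\R$ with $\lip f=\one_E$ and $\Lip f=\one_H$ if and only if $E$ is $\sigma$-SOSD, $H$ is thinly dense, $E\subset H$ and $|H\setminus E|=0$.
\end{theorem}

One construction proves both theorems. It needs three lemmas, the first of which removes the overlaps from a thin family.

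\begin{lemma}\label{lem:cells}
Let $H$ be thinly dense. Then $H$ is $G_\delta$. Moreover, if $U$ is open, $\rho\colon U\to(0,\infty)$ is continuous and $\eps>0$, then there is a family $\cJ$ of non-overlapping compact intervals in $U$ such that
\begin{enumerate}[(i)]
\item $|J|\le\min_J\rho$ and $|J\setminus H|<\eps|J|$ for each $J\in\cJ$;
\item each point of $H\cap U$ is interior to a member of $\cJ$ or is a common endpoint of two members;
\item $\cJ$ is thin at every point of $\R\setminus H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cI$ as in Definition \ref{def:thin} and discard its members longer than $1$. If $2^{-k-1}<|I|\le2^{-k}$, replace $I$ by the smallest open interval which contains $\overline I$ and has endpoints in $4^{-k}\mathbb Z$. The length grows by at most $8|I|^2$, so (a) and (b) are preserved. Now the members of $\cI$ are open, and
\begin{equation}\label{eq:locfin}
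\text{for each $\tau>0$, the family $\{I\in\cI:|I|\ge\tau\}$ is locally finite.}
\end{equation}
A family is not thin at a point which lies in arbitrarily short members. Thus $H=\bigcap_n\bigcup\{I\in\cI:|I|<1/n\}$ is $G_\delta$.

Let $\cI'$ consist of those $I\in\cI$ for which $\overline I\subset U$, $|I|\le\min_{\overline I}\rho$ and $|I\setminus H|<\eps|I|/2$. By (a), its union $V$ contains $H\cap U$. By \eqref{eq:locfin}, each member of $\cI'$ lies in one which is maximal under inclusion. The maximal members form a locally finite family in $V$: if $B(x,2\tau)\subset I\in\cI'$, then any maximal member meeting $B(x,\tau)$ has length at least $\tau$.

Enumerate the maximal members, and delete each in turn if it is covered by the others still present. Since every point lies in only finitely many of them, the remaining family $\cI''$ covers $V$. No member of $\cI''$ is covered by the others. Consequently no point lies in three members, and each $I\in\cI''$ meets at most two others, one containing its left endpoint and one containing its right endpoint. These two overlaps are disjoint.

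Obtain $J(I)$ from $\overline I$ by moving each endpoint which lies in another member to the midpoint of the corresponding overlap. The intervals $J(I)$ do not overlap, and (ii) holds at every point of $V$. Also $|J(I)|\ge|I|/2$, which gives (i). Finally, $J(I)\subset B(z,r)$ implies $I\subset B(z,3r)$, which gives (iii).
\end{proof}

The second lemma turns thinness into cancellation. It applies the usual greedy choice of signs to each scale separately.

\begin{lemma}\label{lem:signs}
Let $\cJ$ be a family of non-overlapping compact intervals of length at most $1$, and let $K_J\subset J$ be measurable. There are signs $\sigma_J=\pm1$ such that $\varphi(x)=\int_0^x\sum_J\sigma_J\one_{K_J}$ satisfies
$$\osc(\varphi,L)\le8\sup\{|J|:J\in\cJ,\ K_J\cap L\ne\emptyset\}$$
for every compact interval $L$.
\end{lemma}

\begin{proof}
For $k\ge0$, the members with $2^{-k-1}<|J|\le2^{-k}$ form a locally finite class. If it is nonempty, let $p$ be an endpoint of one of them and put $\varphi_k(x)=\int_p^x\sum\sigma_J\one_{K_J}$, summing over this class. Choose the signs successively, moving away from $p$ in either direction, so that the change of $\varphi_k$ across each interval has sign opposite to the value already reached. If that value is $0$, take either sign. Then $|\varphi_k|\le2^{-k}$ everywhere.

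Hence $\osc(\varphi_k,L)\le2^{1-k}$, and this oscillation is zero unless some $K_J$ of class $k$ meets $L$. If there is no such class, $\varphi$ is constant on $L$. If $k_0$ is the first one, then $\osc(\varphi,L)\le\sum_{k\ge k_0}2^{1-k}=8\cdot2^{-k_0-1}$.
\end{proof}

\begin{lemma}\label{lem:wd}
If $A$ is bounded and measurable and $\eta>0$, then there is a compact weakly dense set $K\subset A$ with $|A\setminus K|<\eta$.
\end{lemma}

\begin{proof}
Take a compact $C_0\subset A$ with $|A\setminus C_0|<\eta/2$. Given $C_{k-1}$, use the density and Vitali theorems to choose a finite family $\mathcal L_k$ of compact intervals $L$ with $|L|<1/k$ and $|L\setminus C_{k-1}|<|L|/k$, such that $C_k=C_{k-1}\cap\bigcup\mathcal L_k$ satisfies
$$|C_{k-1}\setminus C_k|<2^{-k}\min\bigl(\{\eta/2\}\cup\{|L|:L\in\mathcal L_1\cup\dots\cup\mathcal L_{k-1}\}\bigr).$$
Put $K=\bigcap_kC_k$. Then $|A\setminus K|<\eta$. For every $k$, each point of $K$ lies in some $L\in\mathcal L_k$, and $|L\setminus K|\le(1/k+2^{-k})|L|$.
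\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Lip} and \ref{thm:pair}]
\emph{The construction.} Let $H$ be thinly dense, and write $H=\bigcap_nG_n$ with $G_n$ open. Put $U_0=\R$. Given an open set $U_{n-1}$, let $\cJ_n$ be the family provided by Lemma \ref{lem:cells} for
$$U=U_{n-1},\qquad\rho=2^{-n}\delta_{U_{n-1}}^2,\qquad\eps=2^{-n}.$$
For each $J\in\cJ_n$ choose a compact set $K_J$ with
\begin{equation}\label{eq:K}
K_J\subset H\cap J,\qquad|J\setminus K_J|<2^{-n}|J|.
\end{equation}
The two theorems differ only in this choice, which we specify later. Put
$$P_n=\bigcup_{J\in\cJ_n}K_J,\qquad U_n=(U_{n-1}\cap G_n)\setminus\overline{P_n}.$$
Let $\varphi_n$ be the function given by Lemma \ref{lem:signs} for $\cJ_n$. The sets $P_n\subset U_{n-1}\setminus U_n$ are disjoint. So $f=\sum_n\varphi_n$ is well defined and $1$-Lipschitz, and $f'=\sigma_J$ a.e.\ on $K_J$. In particular, for every $J\in\bigcup_n\cJ_n$ and all $u<v$,
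\begin{equation}\label{eq:slope}
|f(v)-f(u)|\ge v-u-2\,|[u,v]\setminus K_J|.
\end{equation}
If $y\notin U_n$ and $k>n$, every member of $\cJ_k$ meeting $B(y,r)$ has length at most $2^{-k}r^2$. By Lemma \ref{lem:signs},
\begin{equation}\label{eq:rest}
\osc\Bigl(\sum_{k>n}\varphi_k,\ B(y,r)\Bigr)\le8r^2\qquad(y\notin U_n,\ r>0).
\end{equation}
We distinguish three kinds of points.

\emph{Case 1: $x\notin H$.} We show that $f'(x)=0$. Since $x\notin U_n$ for some $n$, by \eqref{eq:rest} it suffices to prove $\varphi_k'(x)=0$ for each fixed $k$. Let $0<\eta<1/2$. By thinness there is a $\tau>0$ such that, for $t\le2\tau$, all members of $\cJ_k$ inside $B(x,t)$ have length at most $\eta t$. Only finitely many members of length at least $\tau$ meet $B(x,\tau)$, and their compact sets $K_J\subset H$ do not contain $x$. So for small $r$, every $J\in\cJ_k$ with $K_J\cap B(x,r)\ne\emptyset$ is shorter than $\tau$. It then satisfies $|J|\le\eta(r+|J|)$, whence $|J|\le2\eta r$. Lemma \ref{lem:signs} gives $M_{\varphi_k}(x,r)\le16\eta$, as needed.

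\emph{Case 2: $x\in H$ and $x\in U_n$ for all $n$.} We show that $\Lip f(x)=1$ and $\lip f(x)=0$. For each $n$ there is a $J_n\in\cJ_n$ containing $x$, and $|J_n|\le2^{-n}$. By \eqref{eq:K} and \eqref{eq:slope}, the average slope of $f$ over $J_n$ has absolute value at least $1-2^{1-n}$. The same is then true between $x$ and one endpoint of $J_n$. Hence $\Lip f(x)=1$.

The set $K_{J_n}$ is nonempty and disjoint from $U_n$, so $r_n=d(x,\R\setminus U_n)$ lies in $(0,2^{-n}]$. The functions $\varphi_1,\dots,\varphi_n$ are constant on $B(x,r_n)$, and $B(x,r_n)\subset B(y,2r_n)$ for some $y\notin U_n$. By \eqref{eq:rest}, $M_f(x,r_n)\le32r_n$. Hence $\lip f(x)=0$.

\emph{Case 3: $x\in H$ and $x\in U_{n-1}\setminus U_n$ for some $n$.} Then $x\in\overline{P_n}$. By Lemma \ref{lem:cells}(ii), some neighbourhood of $x$ meets at most two members of $\cJ_n$. So $x\in K_J$ for some $J\in\cJ_n$.

\medskip
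\emph{Sufficiency in Theorem \ref{thm:Lip}.} By Lemma \ref{lem:wd} we can take the sets $K_J$ in \eqref{eq:K} to be weakly dense. Then \eqref{eq:slope} gives $\Lip f(x)=1$ in Case 3. Together with Cases 1 and 2, this proves $\Lip f=\one_H$.

\medskip
\emph{Sufficiency in Theorem \ref{thm:pair}.} Write $E$ as the union of an increasing sequence of closed SOSD sets $E_k$. For $J\in\cJ_n$ take $K_J=E_{k(J)}\cap J$. Here $k(J)\ge n$ is so large that \eqref{eq:K} holds and that $E_{k(J)}$ contains each endpoint of $J$ which belongs to $E$. This is possible because $E\subset H$ and $|H\setminus E|=0$.

Every point of Case 3 belongs to $E$. Conversely, $E_n\cap U_{n-1}\subset P_n$, so $E_n\cap U_n=\emptyset$ and every point of $E$ falls under Case 3. It remains to prove $\lip f(x)=1$ when $x\in K_J$, $J\in\cJ_n$.

If $x$ is interior to $J$, then $K_J$ is SOSD at $x$, and we apply \eqref{eq:slope}. Otherwise $x$ is a common endpoint of $J$ and another $J'\in\cJ_n$. Put $k=\min\{k(J),k(J')\}$. Then $x\in E_k$, by the condition on endpoints. For small $r$, one half of $B(x,r)$ lies in $J$ and the other in $J'$, while $E_k\cap J\subset K_J$ and $E_k\cap J'\subset K_{J'}$. Since $E_k$ is SOSD at $x$, \eqref{eq:slope} again gives $M_f(x,r)\to1$.

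\medskip
\emph{Necessity.} Let $\Lip f=\one_H$. By Lemma \ref{lem:growth}, $f$ is $1$-Lipschitz, and $|f'|=\one_H$ a.e. In particular $H$ is measurable. Put
$$\cI=\bigl\{[u,v]:u<v,\ |f(v)-f(u)|\ge(v-u)/2\bigr\}.$$
Each $x\in H$ is an endpoint of arbitrarily short intervals $[u,v]$ with $|f(v)-f(u)|/(v-u)$ arbitrarily close to $1$. Since $|f(v)-f(u)|\le|H\cap[u,v]|$, condition (a) holds. If $z\notin H$ and $I\in\cI$ lies in $B(z,r)$, then $|I|\le4rM_f(z,r)=o(r)$. This is (b), so $H$ is thinly dense.

If also $\lip f=\one_E$, then $E$ is $\sigma$-SOSD by Lemma \ref{lem:nec}. The other two conditions hold because $\lip f\le\Lip f$ everywhere, with equality almost everywhere.
\end{proof}

\begin{corollary}
A $G_\delta$ set $H$ is $\Lip 1$ in each of the following cases:
\begin{enumerate}[(i)]
\item $H$ is SOSD;
\item $H$ is a countable union of $\Lip 1$ sets $H_n$.
\end{enumerate}
\end{corollary}

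\begin{proof}
Write $H=\bigcap_nG_n$ with $G_n$ open and decreasing, and put $\rho_n=\delta_{G_n}^2/n$. In case (i), let $\cI_n$ consist of the intervals $[x-\rho_n(x),x]$ and $[x,x+\rho_n(x)]$ with $x\in H$. In case (ii), take a family witnessing that $H_n$ is thinly dense, and let $\cI_n$ consist of its members $I$ with $|I|\le\rho_n(x)$ for some $x\in I$. In both cases $\bigcup_n\cI_n$ satisfies (a).

Let $z\notin H$. If $z\notin G_n$, then the members of $\cI_n$ inside $B(z,r)$ have length at most $r^2$. For each of the finitely many other $n$, the family $\cI_n$ is thin at $z$. In case (i) this is because $\rho_n$ is bounded away from $0$ near $z$, and in case (ii) because $z\notin H_n$. So (b) holds, and Theorem \ref{thm:Lip} applies.
\end{proof}

\section{Showing that the ratio $1/3$ is optimal}\label{sec:sharp}

The obstruction to a larger ratio in Theorem \ref{thm:two}(i) is that every zigzag has a point at which $M_f$ drops to one third of the Lipschitz constant.

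\begin{lemma}\label{lem:third}
If $f\colon\R\to\R$ is $1$-Lipschitz and monotone on no interval, then $\lip f\le1/3$ on a residual set.
\end{lemma}

\begin{proof}
Let $J$ be a compact interval, and let $f|_J$ attain its minimum at $u$ and its maximum at $v$. Replacing $f$ by $-f$ if necessary, assume $u<v$. Choose $u\le p\le q\le v$ so that $D=f(p)-f(q)$ is maximal. Then $D>0$, as $f$ is not monotone on $[u,v]$. By maximality, $f\le f(p)$ on $[u,q]$ and $f\ge f(q)$ on $[p,v]$.

From $f(u)\le f(p)-D$ and $f(v)\ge f(q)+D$ we get $u\le p-D$ and $v\ge q+D$. The Lipschitz condition also gives $f\ge f(q)$ on $[p-D,p]$ and $f\le f(p)$ on $[q,q+D]$. Therefore
$$f(q)\le f\le f(p)\qquad\text{on }[p-D,q+D].$$
Take $x\in(p,q)$ with $f(x)=(f(p)+f(q))/2$. Its distance from both $p$ and $q$ is at least $D/2$. So $B(x,3D/2)\subset[p-D,q+D]\subset J$ and $M_f(x,3D/2)\le1/3$.

Since $J$ was arbitrary, each of the sets
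$$\{x:M_f(x,r)<1/3+1/n\text{ for some }r<1/n\}$$
is dense. They are open by \eqref{eq:cont}, and $\lip f\le1/3$ on their intersection.
\end{proof}

\begin{theorem}\label{thm:sharp}
There is a $\sigma$-SOSD set $E$ such that, whenever $0<a<b<3a$, no continuous $f\colon\R\to\R$ satisfies $\lip f=a+(b-a)\one_E$.
\end{theorem}

\begin{proof}
Let $K$ be a symmetric Cantor set of positive measure, whose $n$th stage consists of $2^n$ intervals of length $\ell_n$. Such a set is SOSD, as follows from \cite[Theorem 3.1]{null}. We recall the reason. Since $2^n\ell_n\to|K|>0$, we have $\ell_{n+1}/\ell_n\to1/2$, and the relative measure of $K$ in the intervals of stage $n$ tends to $1$. If $x\in K$ and $\ell_{n+1}<2r\le\ell_n$, then one half of $B(x,r)$ lies in such an interval.

Put $E=\bigcup_{q\in\mathbb Q}(K+q)$. This set is $\sigma$-SOSD and of first category. It has positive measure and is invariant under rational translations, so it has full measure.

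Suppose that $f$ exists, and scale so that $b=1$ and $1/3<a<1$. Then $f$ is $1$-Lipschitz and $|f'|=1$ a.e. If $f$ were monotone on an open interval, it would be affine with slope $\pm1$ there. That interval would lie in $E$, contrary to Baire's theorem. So Lemma \ref{lem:third} applies, and it contradicts $\lip f\ge a>1/3$.
\end{proof}

Theorems \ref{thm:two} and \ref{thm:sharp} together give the exact range of values to which the main theorem of \cite{char} extends.

\begin{corollary}
Let $0\le a<b<\infty$. The sets $E$ for which $a+(b-a)\one_E$ is the little lip function of a continuous $f\colon\R\to\R$ coincide with the $\lip 1$ sets if and only if $3a\le b$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BC} Z. M. Balogh and M. Cs\"ornyei, \emph{Scaled-oscillation and regularity}, Proc. Amer. Math. Soc. 134 (2006), 2667--2675.

\bibitem{char} Z. Buczolich, B. Hanson, B. Maga and G. V\'ertesy, \emph{Characterization of lip sets}, J. Math. Anal. Appl. 489 (2020), 124175.

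\bibitem{null} Z. Buczolich, B. Hanson, B. Maga and G. V\'ertesy, \emph{Lipschitz one sets modulo sets of measure zero}, Math. Slovaca 70 (2020), 567--584.

\bibitem{big} Z. Buczolich, B. Hanson, B. Maga and G. V\'ertesy, \emph{Big and little Lipschitz one sets}, Eur. J. Math. 7 (2021), 464--488.

\bibitem{dens} Z. Buczolich, B. Hanson, B. Maga and G. V\'ertesy, \emph{Strong one-sided density without uniform density}, arXiv:2101.09471.

\bibitem{BHRZ} Z. Buczolich, B. Hanson, M. Rmoutil and T. Z\"urcher, \emph{On sets where $\lip f$ is finite}, Studia Math. 249 (2019), 33--58.

\bibitem{Mal} O. Maleva, \emph{On Lipschitz ball noncollapsing functions and uniform co-Lipschitz mappings of the plane}, Abstr. Appl. Anal. 2005, no. 5.

\bibitem{MW} O. Maslyuchenko and Z. W\'ojcicki, \emph{Takagi--van der Waerden functions in metric spaces and its Lipschitz derivatives}, arXiv:2406.05684.

\bibitem{RZ} M. Rmoutil and T. Z\"urcher, \emph{On sets where $\lip f$ is infinite for monotone continuous functions}, Doc. Math., DOI 10.4171/DM/1017.

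\bibitem{W} Z. M. W\'ojcicki, \emph{On local Lipschitz one sets}, arXiv:2604.19704.

\end{thebibliography}
\end{document}
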